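\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ggo}{\mathfrak g}
\newcommand{\hg}{\mathfrak h}
\newcommand{\kg}{\mathfrak k}
\newcommand{\mg}{\mathfrak m}
\newcommand{\eca}{\mathcal E}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Families of solutions to the homogeneous Einstein equations]{Continuous families of positive solutions to the homogeneous Einstein equations}
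\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the finiteness problem for the homogeneous Einstein equations, with the dimensions and the structure constants treated as parameters. We show that, under the positivity conditions these parameters obey on compact homogeneous spaces, every compact real algebraic set occurs as a union of components of the set of positive solutions. We also prove finiteness for a class of homogeneous spaces with arbitrarily many isotropy summands.
\end{abstract}

\maketitle

\section{Introduction}

Let $G/H$ be a compact homogeneous space whose isotropy representation splits into $\ell$ pairwise inequivalent irreducible summands. A $G$-invariant metric $g$ on $G/H$ is determined by $\ell$ positive numbers $x_1,\ldots,x_\ell$, and the Einstein condition $\Ric_g=\lambda g$ takes the form
\begin{equation}\label{Einstein}
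r_i(x):=\frac{b_i}{2x_i}-\frac1{4d_i}\sum_{j,k=1}^{\ell}L_{ijk}\frac{2x_k^2-x_i^2}{x_ix_jx_k}=\lambda,\qquad i=1,\ldots,\ell.
\end{equation}
Here, $d_i$ are the dimensions of the summands, $b_i$ are the coefficients of the Killing form, and $L_{ijk}$ are the structure constants. B\"ohm, Wang and Ziller proved in~\cite{BWZ04} that the invariant Einstein metrics of volume one form a compact set. Their Finiteness Conjecture asserts that the normalised equations have only finitely many real solutions. We refer to~\cite{BK23,Jab} for discussions of this conjecture.

It is elementary that the conjecture holds when $\ell=2$. It has also been verified on many individual families, such as the generalised Wallach spaces; see~\cite{LNF04,BF25}. The general results in the literature come from viewing~\eqref{Einstein} as a system of Laurent polynomial equations with parameters $(b,d,L)$. Graev~\cite{Gr06,Gr12} used the Newton polytope of the scalar curvature to estimate the number of isolated complex solutions. Bettiol and Friedman~\cite{BF25} bounded this number by a central Delannoy number. They also proved finiteness for generic $(b,d,L)$, and more precisely, whenever a certain principal $A$-determinant does not vanish. As they point out, the exceptional parameters include those of some full flag manifolds, and for exceptional parameters the possibility of infinitely many solutions is left open.

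The parameters of a homogeneous space are not arbitrary. The $d_i$ are positive integers, the $L_{ijk}$ are nonnegative and symmetric, and an identity of Wang and Ziller~\cite{WZ86} bounds $\sum_{j,k}L_{ijk}$ by~$b_id_i$. This leads to the algebraic form of the finiteness problem: \emph{do these conditions force~\eqref{Einstein} to have finitely many positive solutions with $\lambda=1$?} A positive answer would prove the conjecture for Riemannian metrics. The closest earlier examples known to us are the continuous families found by Zhang, Gould, Pulemotov and Rasmussen on homogeneous superspaces~\cite{ZGPR}. Those families are Ricci-flat, and the parameters of a superspace need not satisfy the conditions above.

In this paper, we answer the question in the negative. In fact, the conditions place no restriction at all on the compact components of the solution set: every compact real algebraic set, and thus every closed manifold, occurs as a union of such components (see Theorem~\ref{thm_univ}). The construction groups the unknowns into triples, each of which is the set of roots of a cubic. We arrange for the scalar curvature and the volume to be insensitive to certain variations of one coefficient of these cubics. Example~\ref{ex_eight} exhibits a curve of solutions with $\ell=8$, integer parameters and $b_1=\cdots=b_8=1$. It can be checked by hand, independently of the rest of the paper.

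We stress that we do not realise our parameters on a homogeneous space. Thus, we do not settle the Finiteness Conjecture itself. What we show is that the genericity hypotheses in~\cite{BF25} cannot be replaced by positivity, and that a proof of the conjecture must use further consequences of the Jacobi identity. One such consequence allows us to prove the conjecture for a class of towers of fibrations of arbitrary length (see Theorem~\ref{thm_tower}).

\section{Preliminaries}\label{sec_prelim}

This section recalls the origin of~\eqref{Einstein} and specifies the parameters we allow.

\subsection{Invariant metrics}\label{subsec_inv}

Let $H<G$ be compact Lie groups, not necessarily connected, with Lie algebras $\hg$ and~$\ggo$. Fix an $\Ad(G)$-invariant inner product $Q$ on~$\ggo$. Assume that
\begin{equation}\label{splitting}
\ggo=\hg\oplus\mg_1\oplus\cdots\oplus\mg_\ell
\end{equation}
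is a $Q$-orthogonal splitting in which the $\mg_i$ are pairwise inequivalent irreducible $\Ad(H)$-modules. Every $G$-invariant metric on $G/H$ equals $x_1Q|_{\mg_1}+\cdots+x_\ell Q|_{\mg_\ell}$ for some $x\in\RR_+^\ell$. Set $d_i=\dim\mg_i$, and let $-b_iQ|_{\mg_i}$ be the restriction of the Killing form to~$\mg_i$. Define
\[
L_{ijk}=\sum Q([X,Y],Z)^2,
\]
where $X$, $Y$ and $Z$ run over $Q$-orthonormal bases of $\mg_i$, $\mg_j$ and~$\mg_k$. The eigenvalues of the Ricci operator are the functions $r_i$ in~\eqref{Einstein}, and the scalar curvature is
\begin{equation}\label{scalar}
S(x)=\frac12\sum_{i}\frac{b_id_i}{x_i}-\frac14\sum_{i,j,k}L_{ijk}\frac{x_k}{x_ix_j};
\end{equation}
see~\cite{WZ86,PS97}. According to~\cite[Lemma~1.5]{WZ86},
\[
\sum_{j,k}L_{ijk}=d_i(b_i-2c_i),
\]
where $c_i\ge0$ is the Casimir constant of $\hg$ on~$\mg_i$. This constant is positive if $\hg$ acts non-trivially on $\mg_i$, as it does when $G$ and $H$ have equal rank.

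\subsection{Admissible parameters}

We call a triple $(b,d,L)$ \emph{admissible} if the $d_i$ are positive integers, the $L_{ijk}$ are nonnegative and symmetric in all three indices, and
\begin{equation}\label{WZ}
\sum_{j,k}L_{ijk}<b_id_i,\qquad i=1,\ldots,\ell.
\end{equation}
Formulas~\eqref{Einstein} and~\eqref{scalar} define $r_i$ and $S$ for any such triple. Given $\lambda>0$, denote
\[
\eca_\lambda=\big\{x\in\RR_+^\ell\,\big|\,r_1(x)=\cdots=r_\ell(x)=\lambda\big\}.
\]
Since the $r_i$ are homogeneous of degree $-1$, we have $\eca_1=\lambda\eca_\lambda$.

\begin{remark}\label{rem_scale}
Multiplying $d$ and $L$ by the same positive number affects neither~\eqref{Einstein} nor~\eqref{WZ}. When constructing admissible triples, we may therefore work with positive rational~$d_i$.
\end{remark}

\section{The finiteness problem}\label{sec_results}

Our goal in this section is to construct admissible triples for which $\eca_1$ has prescribed components. The computations become short once the equations are written in variational form.

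\subsection{The variational principle}

Invariant Einstein metrics are the critical points of the scalar curvature under a volume constraint; see~\cite{WZ86}. This characterisation does not require a homogeneous space. Define
\[
F(x)=S(x)+\lambda\sum_id_i\log x_i.
\]

\begin{proposition}\label{prop_var}
The set $\eca_\lambda$ is the critical set of $F\colon\RR_+^\ell\to\RR$. The function $F$ takes only finitely many values on it.
\end{proposition}

\begin{proof}
Differentiating~\eqref{scalar} and using the symmetry of $L$, we obtain
\begin{equation}\label{gradient}
x_i\frac{\partial S}{\partial x_i}=-d_ir_i.
\end{equation}
This proves the first claim. The set $\eca_\lambda$ is semialgebraic. Hence it is a finite union of connected smooth submanifolds of~$\RR^\ell$; see~\cite[Section~2.9]{BCR}. Since $dF$ vanishes on each of them, $F$ is constant on each of them.
\end{proof}

\subsection{Continuous families}

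We now state our main result.

\begin{theorem}\label{thm_univ}
Let $X\subset\RR^n$ be a non-empty compact real algebraic set. There exist an admissible triple $(b,d,L)$ and a real-analytic embedding of a neighbourhood of $X$ into $\RR_+^\ell$ that maps $X$ onto an open and closed subset of~$\eca_1$. If $X$ is defined by polynomials with rational coefficients, then $b$ and $L$ can be chosen rational.
\end{theorem}

We begin by describing the parameters. Given an integer $k\ge2$, set
\[
\alpha=\frac{7k}2+1,\qquad \beta=\frac{7k}2-1,\qquad \delta=\frac{7k(\alpha^2+4)}4,\qquad \lambda=\frac7{2(\alpha^2+4)}.
\]
Then $\alpha^2-\beta^2=14k$ and $\lambda\delta=\frac{49k}8$. Let $\Theta^1,\ldots,\Theta^N$ be symmetric $k\times k$ matrices such that
\begin{equation}\label{Theta}
\Theta^a_{jj}=0,\qquad |\Theta^a_{jl}|\le\frac\alpha N,\qquad \Theta^1+\cdots+\Theta^N=0.
\end{equation}
We view them as bilinear forms on $\RR^k$ and put $\Theta^0=0$.

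There will be $\ell=3k+N+1$ indices: the pairs $(j,c)$ with $1\le j\le k$ and $1\le c\le3$, and the numbers $a=0,\ldots,N$. The corresponding unknowns are denoted by $x_{jc}$ and~$z_a$. Define
\begin{align*}
L_{0,(j,c),(j,c')}&=\beta,&& c\ne c',\\
L_{a,(j,c),(j,c)}&=\frac\alpha N,&& a\ge1,\\
L_{a,(j,c),(l,c')}&=\frac\alpha N+\Theta^a_{jl},&& a\ge1,~j\ne l.
\end{align*}
Extend $L$ by symmetry, and let all its other entries vanish. Set $b_{(j,c)}=1$ and $d_{(j,c)}=\delta$. By~\eqref{Theta}, the entries of $L$ are nonnegative. Moreover, the left-hand side of~\eqref{WZ} for the index $(j,c)$ equals
\begin{equation}\label{WZ_x}
2\big(2\beta+(3k-2)\alpha\big)<6k\alpha<\delta.
\end{equation}
The numbers $b_a$ and $d_a$ will be chosen later.

We work in the open set where $x_{j1}<x_{j2}<x_{j3}$ for all~$j$. Denote
\[
t_j=\sum_cx_{jc},\qquad u_j=\sum_c\frac1{x_{jc}},\qquad p_j=\frac1{x_{j1}x_{j2}x_{j3}}.
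\]
Since $x_{j1},x_{j2},x_{j3}$ are the simple roots of the cubic
\begin{equation}\label{cubic}
s^3-t_js^2+\frac{u_j}{p_j}s-\frac1{p_j},
\end{equation}
the functions $t_j$, $u_j$, $p_j$ and $z_a$ are real-analytic coordinates on this set. Put
\[
T=\sum_jt_j,\qquad U=\sum_ju_j,\qquad A=\sum_jt_jp_j,\qquad B=\sum_j(t_ju_j-3).
\]
The sums of $\frac1{x_{jc}x_{jc'}}$ and $\frac{x_{jc}}{x_{jc'}}$ over all $j$ and all ordered pairs $c\ne c'$ equal $2A$ and $B$, respectively. Therefore,~\eqref{scalar} yields
\[
F=\Phi+\sum_{a=0}^NV_a(z_a),\qquad V_a(z_a)=\frac{b_ad_a}{2z_a}+\lambda d_a\log z_a,
\]
where
\begin{align}\label{Phi}
\Phi&=\frac\delta2U-\lambda\delta\sum_j\log p_j-\frac\beta2\Big(z_0A+\frac B{z_0}\Big)\notag\\
&\quad-\frac\alpha{4N}\sum_{a=1}^N\Big(z_a(U^2-2A)+\frac{2(TU-B)}{z_a}\Big)\notag\\
&\quad-\frac14\sum_{a=1}^N\Big(z_a\Theta^a(u,u)+\frac{2\Theta^a(t,u)}{z_a}\Big).
\end{align}
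Note that $\Phi$ does not involve $b_a$ or~$d_a$.

It is convenient to regroup the coordinates as $(\xi,w,z)$, where
\[
\xi_j=u_j-\frac Uk,\qquad w=(U,t_1,\ldots,t_k,p_1,\ldots,p_k),\qquad z=(z_0,\ldots,z_N).
\]
The vector $\xi$ varies in the hyperplane $\xi_1+\cdots+\xi_k=0$. Let $w^*$ and $z^*$ be given by
\[
U=\frac{7k}4,\qquad t_j=7,\qquad p_j=\frac18,\qquad z^*=(\beta,\alpha,\ldots,\alpha).
\]
When $w=w^*$, the cubic~\eqref{cubic} becomes
\begin{equation}\label{cubic_xi}
(s-1)(s-2)(s-4)+8\xi_js.
\end{equation}
If $|\xi_j|<\frac1{20}$, it is negative at $0$, positive at $\frac32$ and negative at~$3$. Hence it has three distinct positive roots. This means $(\xi,w^*,z^*)$ lies in our coordinate chart for every $\xi$ in
\[
\Omega=\Big\{\xi\in\RR^k\,\Big|\,\xi_1+\cdots+\xi_k=0~\text{and}~|\xi_j|<\tfrac1{20}~\text{for all}~j\Big\}.
\]
Finally, denote $\omega=\frac74-\frac7{\alpha^2}$ and $v_j=\xi_j+\omega$. Because $\alpha\ge8$, the numbers $v_j$ are positive on~$\Omega$.

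The following lemma collects the properties of $\Phi$ on which Theorem~\ref{thm_univ} rests.

\begin{lemma}\label{lem_Phi}
The function $\Phi(\xi,w,z^*)$ does not depend on~$\xi$. As a function of $w$, it has a non-degenerate critical point at~$w^*$. Furthermore, there are constants $\gamma_0,\ldots,\gamma_N$, rational if the matrices $\Theta^a$ are rational, such that
\begin{equation}\label{dPhi_dz}
\frac{\partial\Phi}{\partial z_a}(\xi,w^*,z^*)=\gamma_a-\frac14\Theta^a(v,v),\qquad \xi\in\Omega,\quad a=0,\ldots,N.
\end{equation}
\end{lemma}

\begin{proof}
Substitute $z=z^*$ in~\eqref{Phi}. The last line vanishes by~\eqref{Theta}, and the terms containing $B$ cancel. We are left with
\[
\Phi(\xi,w,z^*)=\frac\delta2U-\frac{\alpha^2}4U^2-\frac12TU+7k\sum_jt_jp_j-\frac{49k}8\sum_j\log p_j,
\]
which is a function of $w$ alone. Its partial derivatives with respect to $U$, $t_j$ and $p_j$ are
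\[
\frac12(\delta-\alpha^2U-T),\qquad 7kp_j-\frac U2,\qquad 7kt_j-\frac{49k}{8p_j}.
\]
All of them vanish at~$w^*$. A vector $(\dot U,\dot t,\dot p)$ in the kernel of the Hessian at $w^*$ satisfies
\[
\alpha^2\dot U+\sum_j\dot t_j=0,\qquad \dot p_j=\frac{\dot U}{14k},\qquad \dot t_j=-56\dot p_j.
\]
These equalities imply $(\alpha^2-4)\dot U=0$. Consequently, the kernel is trivial.

At $w=w^*$, the quantities $T$, $U$, $A$ and $B=7U-3k$ are rational and independent of~$\xi$. Thus, only the last line of~\eqref{Phi} contributes a non-constant term to the derivative in~\eqref{dPhi_dz}. Writing $\mathbf 1=(1,\ldots,1)$, we have $t=7\cdot\mathbf 1$ and $v=u-\frac7{\alpha^2}\mathbf 1$. The contribution of that line is, therefore,
\[
-\frac14\Big(\Theta^a(u,u)-\frac{14}{\alpha^2}\Theta^a(\mathbf 1,u)\Big)=-\frac14\Theta^a(v,v)+\frac{49}{4\alpha^4}\Theta^a(\mathbf 1,\mathbf 1).\qedhere
\]
\end{proof}

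We also need to describe $X$ by equations of the type appearing in~\eqref{dPhi_dz}. The reduction to quadratic equations is the usual first step in universality theorems; cf.~\cite{Mnev88}.

\begin{lemma}\label{lem_quadrics}
There exist $k$, matrices $\Theta^1,\ldots,\Theta^N$ satisfying~\eqref{Theta}, numbers $\theta_1,\ldots,\theta_N$, and a polynomial embedding of $\RR^n$ into the hyperplane $\xi_1+\cdots+\xi_k=0$ that maps $X$ onto
\[
X'=\big\{\xi\in\Omega\,\big|\,\Theta^a(v,v)=\theta_a~\text{for}~a=1,\ldots,N\big\}.
\]
If $X$ is defined by polynomials with rational coefficients, then $\Theta^a$ and $\theta_a$ can be chosen rational.
\end{lemma}

\begin{proof}
Adjoin new variables to the coordinates of $\RR^n$ one at a time. Each new variable is declared equal either to an earlier variable or to the product of two distinct earlier variables. After finitely many steps, every non-constant monomial in the equations of $X$ is itself a variable. We obtain a polynomial embedding $\RR^n\to\RR^m$ under which the image of $X$ is defined by equations of degree at most~2 that contain no squares. Rescale the coordinates of $\RR^m$ by a small positive rational factor, and call the results $\xi_1,\ldots,\xi_m$. Let $k=m+4$, and set
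\[
\xi_{m+1}=-\xi_1-\cdots-\xi_m,\qquad \xi_{k-2}=\xi_{k-1}=\xi_k=0.
\]
Since $X$ is compact, its image lies in $\Omega$ if the factor is small enough.

On $\Omega$, the conditions $\xi_{k-2}=\xi_{k-1}=\xi_k=0$ are equivalent to
\begin{equation}\label{reference}
v_{k-2}v_{k-1}=v_{k-2}v_k=v_{k-1}v_k=\omega^2,
\end{equation}
and they imply the formula for~$\xi_{m+1}$. Rewrite the remaining equations in terms of $v_1,\ldots,v_m$. No squares appear. Next, replace $v_j$ by $\omega^{-1}v_jv_k$ in every linear term. In the presence of~\eqref{reference}, this does not change the set of solutions. Each equation now has the form $\Theta(v,v)=\theta$ for a symmetric matrix $\Theta$ with zero diagonal. List every equation together with its negative, and multiply all of them by a sufficiently small positive rational number. Then~\eqref{Theta} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_univ}]
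Take $k$, $\Theta^a$ and $\theta_a$ from Lemma~\ref{lem_quadrics}. Put $\theta_0=0$ and $\sigma_a=\gamma_a-\frac14\theta_a$. For a positive integer $D$, define
\[
d_a=D,\qquad b_a=2\lambda z_a^*+\frac{2\sigma_a(z_a^*)^2}D,\qquad a=0,\ldots,N.
\]
Since $L$ does not depend on $D$ and $b_ad_a\to\infty$ as $D\to\infty$, inequality~\eqref{WZ} holds for the indices $0,\ldots,N$ when $D$ is large. In view of~\eqref{WZ_x} and Remark~\ref{rem_scale}, we obtain an admissible triple. It is rational if $\Theta^a$ and $\theta_a$ are. Our choice of $b_a$ gives
\begin{equation}\label{V}
V_a'(z_a^*)=-\sigma_a,\qquad V_a''(z_a^*)=\frac{\lambda D}{(z_a^*)^2}+\frac{2\sigma_a}{z_a^*}.
\end{equation}

Suppose $\xi\in\Omega$. By Lemma~\ref{lem_Phi}, the derivatives of $F$ with respect to $\xi$ and $w$ vanish at $(\xi,w^*,z^*)$, while
\[
\frac{\partial F}{\partial z_a}(\xi,w^*,z^*)=\frac14\big(\theta_a-\Theta^a(v,v)\big).
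\]
Proposition~\ref{prop_var} then shows that
\begin{equation}\label{slice}
(\xi,w^*,z^*)\in\eca_\lambda\quad\text{if and only if}\quad\xi\in X'.
\end{equation}
Thus, $Y=X'\times\{w^*\}\times\{z^*\}$ is a compact subset of~$\eca_\lambda$. We will prove that $Y$ is open in $\eca_\lambda$ for large~$D$.

The block $\Phi_{ww}$ of the Hessian of $\Phi$ is invertible along $Y$ by Lemma~\ref{lem_Phi}. Consider the matrix
\[
M=\Phi_{zz}-\Phi_{zw}\Phi_{ww}^{-1}\Phi_{wz}+\diag\big(V_0''(z_0^*),\ldots,V_N''(z_N^*)\big).
\]
Its first two terms are continuous on $Y$ and independent of~$D$. Using~\eqref{V}, fix $D$ so large that $M$ is positive-definite at every point of~$Y$.

Let $y=(\xi^0,w^*,z^*)$ be a point of~$Y$. By the implicit function theorem, near $y$, the equation $\partial_wF=0$ is equivalent to $w=W(\xi,z)$ for a smooth map~$W$. Lemma~\ref{lem_Phi} implies $W(\xi,z^*)=w^*$. Define
\[
f(\xi,z)=F(\xi,W(\xi,z),z).
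\]
The same lemma yields $f(\xi,z^*)=F(y)$ for all $\xi$ near~$\xi^0$. The Hessian of $f(\xi^0,\cdot)$ at $z^*$ equals~$M$. Hence there is a ball centred at $z^*$ on which $f(\xi,\cdot)$ is strictly convex for all $\xi$ near~$\xi^0$.

Now take $(\xi,w,z)\in\eca_\lambda$ sufficiently close to~$y$. Then $w=W(\xi,z)$, and $z$ is a critical point of $f(\xi,\cdot)$. By strict convexity, $z$ is the only point where $f(\xi,\cdot)$ attains its minimum over the ball. On the other hand, Proposition~\ref{prop_var} shows that $F$ is locally constant on~$\eca_\lambda$. Therefore,
\[
f(\xi,z)=F(y)=f(\xi,z^*).
\]
We conclude that $z=z^*$ and $w=w^*$. By~\eqref{slice}, the point $(\xi,w,z)$ lies in~$Y$.

Thus, $\lambda Y$ is open and closed in $\eca_1=\lambda\eca_\lambda$. The required embedding is the composition of the map in Lemma~\ref{lem_quadrics}, the map $\xi\mapsto(\xi,w^*,z^*)$ on $\Omega$, and the dilation of $\RR_+^\ell$ by~$\lambda$.
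\end{proof}

By the Nash--Tognoli theorem, every closed smooth manifold is diffeomorphic to a non-singular real algebraic set; see~\cite[Chapter~14]{BCR}. We arrive at the following conclusion.

\begin{corollary}
Given a closed connected smooth manifold, there is an admissible triple for which some connected component of $\eca_1$ is a submanifold of $\RR_+^\ell$ diffeomorphic to it.
\end{corollary}

\begin{remark}
Distinct points of $\eca_1$ are never proportional. Also, when the isotropy summands are pairwise inequivalent, the gauge group acts on invariant metrics by permuting the~$x_i$; see~\cite[Section~2]{BF25}. Our families remain infinite after both of these identifications.
\end{remark}

\section{The case where $G/H$ is a tower of fibrations}\label{sec_tower}

In this section, we return to a homogeneous space $G/H$ as in Subsection~\ref{subsec_inv}. We call it a \emph{tower} if the summands in~\eqref{splitting} can be ordered so that, for each $i=1,\ldots,\ell$:
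\begin{enumerate}
\item the space $\kg_i=\hg\oplus\mg_1\oplus\cdots\oplus\mg_i$ is a subalgebra of $\ggo$ whose centre lies in~$\hg$;
\item the group $H$ permutes the simple ideals of $\kg_i$ transitively.
\end{enumerate}

\begin{theorem}\label{thm_tower}
If $G/H$ is a tower, then~\eqref{Einstein} with $\lambda=1$ has finitely many solutions in $(\CC\setminus\{0\})^\ell$. In particular, the Finiteness Conjecture holds for~$G/H$.
\end{theorem}

The next lemma provides the information about $L$ that goes beyond admissibility.

\begin{lemma}\label{lem_tower}
On a tower, $L_{ijk}=0$ if the largest of the indices $i,j,k$ occurs only once among them. There are positive constants $e_2,\ldots,e_\ell$ such that $L_{ijj}=4d_ie_j$ for all $i<j$.
\end{lemma}

\begin{proof}
The first claim holds because the $\kg_i$ are subalgebras. Fix $j\ge2$. The form $-\tr(\ad X\ad Y|_{\mg_j})$ on $\kg_{j-1}$ is invariant under $\ad(\kg_{j-1})$ and $\Ad(H)$. By~(2), its restriction to $[\kg_{j-1},\kg_{j-1}]$ equals $4e_jQ$ for some $e_j\ge0$. By~(1), this subalgebra contains $\mg_1,\ldots,\mg_{j-1}$. Summing over an orthonormal basis of $\mg_i$, we find $L_{ijj}=4d_ie_j$. If $e_j=0$, then $[\kg_{j-1},\kg_{j-1}]$ is a non-zero semisimple $\Ad(H)$-invariant ideal of~$\kg_j$. It must then coincide with $[\kg_j,\kg_j]$ and contain $\mg_j$, which is impossible.
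\end{proof}

As in the finiteness results for central configurations in~\cite{HM06,AK12}, we follow a hypothetical complex curve of solutions to infinity. The contradiction will come from a sum of residues.

\begin{proof}[Proof of Theorem~\ref{thm_tower}]
Lemma~\ref{lem_tower} implies
\[
S=\sum_i\frac{a_i}{x_i}-\sum_{i<j}d_ie_j\frac{x_i}{x_j^2}
\]
for some $a_i\in\RR$. Put $e_1=0$, and denote
\[
\tau_i=\sum_{j<i}d_jx_j,\qquad \mu_i=\sum_{j>i}\frac{e_j}{x_j^2}.
\]
By~\eqref{gradient}, the equation $r_i=1$ is equivalent to
\begin{equation}\label{tower_eq}
d_i\mu_i-\frac{2e_i\tau_i}{x_i^3}=\frac{d_i}{x_i}-\frac{a_i}{x_i^2}.
\end{equation}

Assume there are infinitely many solutions. Then the solution set contains an irreducible algebraic curve. The $x_i$ are meromorphic functions on its smooth projective model, and they are not all constant. Choose a point at which one of them has a pole. All the poles, zeros and residues below are taken at this point.

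We claim that the following two statements hold for every~$i$:
\begin{enumerate}
\item[(a)] if $\tau_i$ has a pole, then $x_i$ has a pole;
\item[(b)] if $x_i$ has a pole, then $\mu_i$ is holomorphic.
\end{enumerate}
We argue by induction. If $\tau_i$ is holomorphic, as it is for $i=1$, then~(a) is vacuous and~(b) follows from~\eqref{tower_eq}. Suppose $\tau_i=\tau_{i-1}+d_{i-1}x_{i-1}$ has a pole. By the induction hypothesis, $x_{i-1}$ has a pole and $\mu_{i-1}$ is holomorphic. Substituting $\mu_i=\mu_{i-1}-e_ix_i^{-2}$ in~\eqref{tower_eq}, we obtain
\[
2e_i\tau_i=(a_i-d_ie_i)x_i-d_ix_i^2+d_i\mu_{i-1}x_i^3.
\]
Since $e_i>0$, the function $x_i$ must have a pole. It follows that $\mu_i$ is holomorphic, and the claim is proven.

Fix a local coordinate centred at the chosen point. Let $\varphi^-$ be the principal part of the Laurent series of a function $\varphi$, and let primes denote derivatives. Define
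\[
\rho_i=\Res\big(d_i\mu_i(x_i^-)'-e_ix_i^{-2}(\tau_i^-)'\big).
\]
The sums $\sum_id_i\mu_i(x_i^-)'$ and $\sum_ie_ix_i^{-2}(\tau_i^-)'$ are both equal to $\sum_{i<j}d_ie_jx_j^{-2}(x_i^-)'$. Consequently,
\begin{equation}\label{sum_rho}
\rho_1+\cdots+\rho_\ell=0.
\end{equation}
If $x_i$ is holomorphic, then so is $\tau_i$ by~(a), and $\rho_i=0$. If $x_i$ has a pole, then $\mu_i$ and $x_i^{-2}$ are holomorphic. In this case, replacing $x_i^-$ and $\tau_i^-$ by $x_i$ and $\tau_i$ does not change the residue. Using the equality $\Res(\tau_ix_i^{-2})'=0$ and~\eqref{tower_eq}, we find
\[
\rho_i=\Res\Big(\Big(d_i\mu_i-\frac{2e_i\tau_i}{x_i^3}\Big)x_i'\Big)=\Res\Big(\Big(\frac{d_i}{x_i}-\frac{a_i}{x_i^2}\Big)x_i'\Big)=d_i\ord x_i<0.
\]
As at least one of the $x_i$ has a pole, this contradicts~\eqref{sum_rho}.
\end{proof}

\section{Examples}\label{sec_examples}

We conclude with one example for each of our theorems. The first is the case $k=2$, $N=1$ of the construction in Section~\ref{sec_results}. We add two structure constants to it in order to make all the $b_i$ equal to~1, as they are when $Q$ is the negative of the Killing form.

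\begin{example}\label{ex_eight}
Let $\ell=8$, and call $\{1,2,3\}$ and $\{4,5,6\}$ the blocks. Set
\[
b_1=\cdots=b_8=1,\qquad d_1=\cdots=d_6=238,\qquad d_7=2720,\qquad d_8=6800.
\]
Denote by $P$ the set of the 12 ordered pairs $(i,j)$ of distinct indices in the same block. Denote by $P'$ the set of the remaining 24 ordered pairs with $1\le i,j\le6$. Up to permutations of indices, the non-zero structure constants are
\begin{align*}
L_{7ij}&=6\quad\text{for}~(i,j)\in P,& L_{777}&=2614,\\
L_{8ij}&=8\quad\text{for}~(i,j)\in P',& L_{888}&=6392.
\end{align*}
The left-hand side of~\eqref{WZ} equals 88 for $i\le6$, 2686 for $i=7$, and 6584 for $i=8$. Thus, the triple is admissible.

Let $C$ be the set of $x\in\RR_+^8$ such that $x_7=6$, $x_8=8$ and
\[
x_1+x_2+x_3=x_4+x_5+x_6=7,\qquad x_1x_2x_3=x_4x_5x_6=8,\qquad \sum_{i=1}^6\frac1{x_i}=\frac72.
\]
This set contains a curve through $(1,2,4,1,2,4,6,8)$. Indeed, as we saw in~\eqref{cubic_xi}, for $|\epsilon|<\frac25$, one may take $(x_1,x_2,x_3)$ and $(x_4,x_5,x_6)$ to be the roots of
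\[
(s-1)(s-2)(s-4)+\epsilon s\qquad\text{and}\qquad(s-1)(s-2)(s-4)-\epsilon s.
\]

We claim that every $x\in C$ solves~\eqref{Einstein} with $\lambda=\frac7{136}$. Suppose $i\le6$, and let $u$ be the sum of $\frac1{x_j}$ over the block of~$i$. Then $x_i^3-7x_i^2+8ux_i-8=0$. Therefore,
\begin{align*}
952\,r_i&=\frac{476}{x_i}-\frac2{x_i}\Big(14+64\cdot\frac72-28\Big(u-\frac1{x_i}\Big)-\frac72x_i^2\Big)\\
&=7x_i+\frac{56u}{x_i}-\frac{56}{x_i^2}=49.
\end{align*}
For the last two equations, observe that
\[
\sum_P\frac{x_j}{x_i}=\frac{37}2,\qquad \sum_P\frac1{x_ix_j}=\frac72,\qquad \sum_{P'}\frac{x_j}{x_i}=\frac{61}2,\qquad \sum_{P'}\frac1{x_ix_j}=\frac{35}4
\]
on~$C$. It follows that
\begin{align*}
10880\,r_7&=\frac{5440-2614}6-37+36\cdot\frac72=560,\\
27200\,r_8&=\frac{13600-6392}8-61+64\cdot\frac{35}4=1400.
\end{align*}
Hence $r_1=\cdots=r_8=\frac7{136}$.
\end{example}

\begin{example}\label{ex_tower}
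Choose integers $n\ge1$ and $q_1,\ldots,q_\ell\ge2$. Let $G=\mathsf{SU}(nq_1\cdots q_\ell)$, and let $H$ be the intersection of $G$ with the iterated wreath product
\[
\mathsf U(n)\wr S_{q_1}\wr\cdots\wr S_{q_\ell}\subset\mathsf U(nq_1\cdots q_\ell).
\]
The groups $G$ and $H$ have equal rank. Denote by $\kg_i$ the subalgebra of block-diagonal matrices in $\ggo$ with blocks of size $nq_1\cdots q_i$, so that $\kg_0=\hg$. The complement $\mg_i$ of $\kg_{i-1}$ in $\kg_i$ is a sum of isotropy summands of the flag manifold $G/H_0$, where $H_0$ is the identity component of~$H$. The isotropy summands of $G/H_0$ are pairwise inequivalent, and $H$ permutes those in $\mg_i$ transitively. Hence $\mg_1,\ldots,\mg_\ell$ are pairwise inequivalent irreducible $\Ad(H)$-modules. Conditions~(1) and~(2) of Section~\ref{sec_tower} are satisfied. By Theorem~\ref{thm_tower}, the space $G/H$ carries at most finitely many invariant Einstein metrics of volume one, for all values of $n$, $\ell$ and $q_1,\ldots,q_\ell$.
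\end{example}

\end{document}
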